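\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\title[The law of the maximal action in a Brownian potential]{The maximal action of curves in a Brownian potential: all quantiles, and a rate of renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the maximum $A_L$, over graphs made of $L$ linear pieces, of white noise integrated over the subgraph minus the Dirichlet energy. Otto and Palmieri proved that $A_L-a^*\ln L$ has tails bounded by $\exp(-ct^{3/2})$. We determine every quantile of $A_L$ up to an additive constant that depends neither on $L$ nor on the level. The lower and upper quantiles of level $e^{-s}$ are
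\[
a^*\ln(1+L/s)\quad\text{and}\quad\big(\tfrac{9}{128}(1-L^{-2})\big)^{1/3}s^{2/3}+a^*\ln(1+L/s^{1/3}).
\]

\smallskip

We also show that $A_L-a^*\ln L$ approaches a limit $A_\infty$, with a random error $O(L^{-1/2})$ and a systematic error $O(L^{-1/2}\ln^{1/2}L)$, and we expand the extreme quantiles of $A_\infty$ up to $o(1)$. The lower tail of $A_\infty$ is double exponential, with scale exactly $a^*$. The main tool is that the noise, seen from the maximizer, is more log-concave than the Gaussian.
\end{abstract}

\maketitle
\tableofcontents

\section{The main result}

\subsection{Problem setting: one noise for all cut-offs}
Let $\xi$ be white noise on $\R^2$. For a continuous, piecewise linear $h\colon[0,1]\to\R$ put
\[
D(h):=\frac12\int_0^1(h')^2,\qquad W(h):=\int_0^1dx\int_0^{h(x)}dy\,\xi .
\]
The field $W$ is centered Gaussian with
\begin{equation}\label{var}
\E(W(h)-W(g))^2=\int_0^1|h-g|,
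\end{equation}
and on finite-dimensional spaces we use its continuous version. For an integer $L\ge1$, let $V_L$ consist of the continuous functions that are linear on each cell $[\frac{n-1}L,\frac nL]$ and vanish at $0$ and $1$. The maximal action is
\[
A_L:=\max_{h\in V_L}(W-D)(h),
\]
and $h_L^*$ denotes the maximizer. Note that $A_L\ge0$ and $A_1=0$.

We write $\overline X:=X-\E X$ and $m(L):=\E A_L$. The letters $c,C$ and the symbols $\lesssim,\sim,\gg$ refer to universal constants, and subscripts indicate further dependencies. The Orlicz norm $\|X\|_{3/2}:=\inf\{N:\E\exp(|X/N|^{3/2})\le e\}$ is equivalent to $\sup_{p\ge2}p^{-2/3}\|X\|_{L^p}$.

\subsection{Invariances in law}
Besides the independence of $\xi$ over disjoint $x$-intervals, we use three symmetries.
\begin{itemize}
\item \emph{Scaling.} Dilating both axes by $l$ multiplies $W-D$ by $l$, in law. Hence $A_L$ has the law of the action per length of \cite{OP}, which is defined on $[0,L]$ with unit cells.
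\item \emph{Shear.} For deterministic $h$, the field $W(h+\cdot)-W(h)$ has the law of $W$.
\item \emph{Reflection.} The field $W(-\,\cdot)$ has the law of $W$.
\end{itemize}

\subsection{Statement of main result}
Otto and Palmieri \cite[Theorem 1]{OP} proved that there is $a^*\in(0,\infty)$ with
\begin{equation}\label{OP}
\|A_L-a^*\ln L\|_{3/2}\lesssim1\qquad\text{for dyadic }L.
\end{equation}
Of this we only use that $m(2^k)/\ln 2^k\to a^*>0$. We replace the bound \eqref{OP} by a two-sided description of the whole distribution. For $s\ge1$, the quantiles of level $e^{-s}$ are
\[
q_L^-(s):=\sup\{t:\PP(A_L<t)\le e^{-s}\},\qquad q_L^+(s):=\inf\{t:\PP(A_L>t)\le e^{-s}\}.
\]

\begin{theorem}\label{T:1}
For all integers $L\ge2$ and all $s\ge1$,
\begin{align}
\big|q_L^-(s)-a^*\ln(1+L/s)\big|&\lesssim1,\label{qm}\\
\big|q_L^+(s)-\big(\tfrac9{128}(1-L^{-2})\big)^{1/3}s^{2/3}-a^*\ln(1+L/s^{1/3})\big|&\lesssim1.\label{qp}
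\end{align}
\end{theorem}

All other quantiles lie between $q_L^-(1)$ and $q_L^+(1)$. Thus $A_L$ can be coupled to a random variable whose law is explicit in terms of $a^*$, so that the difference is bounded in $L^\infty$, uniformly in $L$. This contains \eqref{OP}. It also shows that the exponent $3/2$ belongs to the upper tail only:
\[
-\ln\PP(A_L\le a^*\ln L-t)\sim e^{t/a^*}\qquad\text{for }C\le t\le a^*\ln L-C .
\]

Both logarithms in Theorem \ref{T:1} count the scales that the deviation leaves undisturbed. At cost $s$ one can keep the maximizer within distance $1/s$ of the axis, which removes the gain from the scales above $1/s$. Alternatively, one can raise the noise under a parabola by an amount $\sim s^{1/3}$. This confines the maximizer to distance $s^{-1/3}$ from the parabola.

\subsection{Refinement of the main result: inside the $O(1)$}
The next theorem carries out, with a rate, the renormalization suggested after \cite[Theorem 1]{OP}. Set
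\[
\omega(u):=u^{1/2}+u^{2/3},\qquad \epsilon_L:=\big(\ln(1+L)/L\big)^{1/2}.
\]

\begin{theorem}\label{T:2}
There is a function $A_\infty$ of $\xi$ such that for all integers $L\ge1$ and all $p\ge2$,
\begin{align}
\|\overline{A_L}-\overline{A_\infty}\|_{L^p}&\lesssim\omega(p/L),\label{random}\\
|\E A_L-a^*\ln L-\E A_\infty|&\lesssim\epsilon_L.\label{syst}
\end{align}
In particular $\|A_L-a^*\ln L-A_\infty\|_{3/2}\lesssim\epsilon_L$, and $A_L-a^*\ln L\to A_\infty$ almost surely. For $p=L\ge2$ the left-hand side of \eqref{random} is $\gtrsim1$.
\end{theorem}

For the quantiles $q_\infty^\pm$ of $A_\infty$, the errors in Theorem \ref{T:1} converge.

\begin{theorem}\label{T:3}
There are $b_\pm\in\R$ such that, as $s\uparrow\infty$,
\[
q_\infty^-(s)=-a^*\ln s+b_-+o(1),\qquad q_\infty^+(s)=(\tfrac9{128})^{1/3}s^{2/3}-\tfrac{a^*}3\ln s+b_++o(1).
\]
Equivalently, there are $k_-\in(0,\infty)$ and $k_+\in\R$ such that, as $t\uparrow\infty$,
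\begin{align*}
-\ln\PP(A_\infty<-t)&=(k_-+o(1))\,e^{t/a^*},\\
-\ln\PP(A_\infty>t)&=\tfrac{8\sqrt2}3\,t^{3/2}+2\sqrt2\,a^*t^{1/2}\ln t+(k_++o(1))\,t^{1/2}.
\end{align*}
\end{theorem}

So the counterterm can be read off from either tail of the renormalized action. By Theorem \ref{T:2}, the same expansions hold for $q_L^\pm(s)-a^*\ln L$ when $s\to\infty$ and $s/L\to0$.

Let us say what is not proved here. The last claim of Theorem \ref{T:2} shows that $L^{-1/2}$ is the best factor in a Gaussian bound valid for all $p\le L$. We expect, but do not show, a matching lower bound for $p=2$. We also expect that the logarithm in \eqref{syst} is unnecessary. The constants $a^*$ and $b_\pm$ are not computed.

\section{Motivation and context}

\subsection{Otto-Palmieri-Wagner on homogenization}
The action $W-D$ is the geometric linearization of a random isoperimetric problem, which underlies min-max matching \cite{LS,COPW} and the planar random-field Ising model \cite{DW}. The leading order of the maximal action was found in \cite{OPW} for a semi-discrete version, and sharpened to \eqref{OP} in \cite{OP}. Both works split a configuration into a coarse and a fine part, sort the coarse parts into bins, and count the bins. We borrow this scheme for the upper bound in \eqref{qp}. The approximate additivity of $m$ in $\ln L$, which we sharpen in Subsection \ref{SS:mean}, is also their idea.

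\subsection{Dembin-Elboim-Peled on tails}
For a class of semi-discrete models that includes the one of \cite{OPW}, \cite[Theorem 1.2]{DEP} bounds the tail of the modulus of the centered ground energy from above and below. In the Brownian case the bounds are of the form $\exp(-ct^{3/2})$ and $\exp(-Ct^{3/2})$. The constants do not match, and the statement does not separate the two tails. The systematic use of shear invariance, which is also our starting point, comes from \cite{DEHP,DEP}.

For fixed $L$, the leading term of \eqref{qp} is a standard Gaussian large deviation, as in the optimal fluctuation method of physics \cite{KK}. The content of \eqref{qp} is the second term and the uniformity in $L$ and $s$.

\subsection{Ding and Cheng-Otto-Palmieri on double exponential tails}
Ding \cite{D} proved that the maximum of the planar Gaussian free field has a double exponential lower tail, with unmatched rates. Adapting his ideas to the isoperimetric ratio $I_L$, Cheng, Otto and Palmieri \cite{COP} obtained
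\[
\PP(I_L-\E I_L\le-\nu\ln^{-1/4}L)\le e^{-e^{c\nu}}\qquad\text{for }\ln\ln L\ll\nu\le\ln L,
\]
and left sharpness open. For the linearized problem, \eqref{qm} gives both bounds and the exact rate. We make no claim about $I_L$.

\subsection{Balabdaoui-Wellner on log-concavity}
For $L=2$ one maximizes a Brownian motion minus a parabola. The maximizer then has Chernoff's density, which is log-concave \cite{BW} and even strongly log-concave \cite{ZZ}. What we need is a dimension-free property of the noise near the maximizer. We obtain it from Pr\'ekopa's theorem, and use it in the manner of Brascamp and Lieb \cite{BL}: a log-concave perturbation of a Gaussian fluctuates less than the Gaussian.

\section{Strategy of proof}

We first prove \eqref{random} and \eqref{syst}, then Theorem \ref{T:1}, and then Theorem \ref{T:3}. Longer computations are in Section \ref{S:det}. The classical facts (G1)--(G5) are stated in the appendix.

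\subsection{The noise seen from the maximizer}
Let $V=\R^d$. We call a continuous centered Gaussian field $(X,Z)\colon V\to\R\times\R^r$ a \emph{stationary pair} if the law of
\[
g\mapsto\big(X(h+g)-X(h),\,Z(h+g)\big)
\]
does not depend on $h\in V$. Let $\Sigma$ be the covariance matrix of $Z(0)$, and let $Q(h)=h\cdot Qh$ be positive definite.

By stationarity, $(|X|+|Z|)(h)/(1+|h|)^{3/2}$ is bounded, and its supremum has Gaussian tails. Hence $X-Q$ has a maximizer $h_Q$, and $Z(h_Q)$ has all moments. The maximizer is almost surely unique. Indeed, the convex function $f\mapsto\max_h(X(h)-Q(h)+f\cdot h)$ is differentiable almost everywhere, which gives uniqueness for almost every $f$. By completing the square, the probability of uniqueness does not depend on $f$.

\begin{lemma}\label{L:frame}
Let $(X,Z)$ be a stationary pair.
\begin{itemize}
\item[(i)] If $F$ is $1$-Lipschitz and $\theta\in\R$, then $\ln\E\exp\big(\theta\,\overline{F(Z(h_Q))}\big)\le\frac12\theta^2\|\Sigma\|$, where $\|\Sigma\|$ is the operator norm.
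\item[(ii)] If $Q\le Q'$ and $F\ge0$, then $\E F(Z(h_Q))\le\frac{\det Q'}{\det Q}\,\E F(Z(h_{Q'}))$.
\item[(iii)] Suppose that $(X(-\,\cdot),-Z(-\,\cdot))$ has the law of $(X,Z)$. Then $\E|Z(h_Q)|^2\le\tr\Sigma$, and $\PP(Z(h_Q)\in K)\ge\PP(Z(0)\in K)$ for all closed convex $K=-K$.
\end{itemize}
\end{lemma}

{\sc Proof.} Let $\Gamma=\varepsilon\mathbb Z^d$, and let $h^\varepsilon$ maximize $X-Q$ over an independent, uniformly distributed translate of $\Gamma$. A point $h$ is optimal in $h+\Gamma$ if and only if
\[
X(h+g)-X(h)\le Q(g)+f\cdot g\quad\text{for all }g\in\Gamma,\qquad\text{where }f=2Qh.
\]
We sum over the points of the translate, average over the translation, and use stationarity. This gives
\begin{equation}\label{palm}
\E F(Z(h^\varepsilon))=\frac{(2\varepsilon)^{-d}}{\det Q}\int_V df\;\E\Big[F(Z(0));\ X(g)-X(0)\le Q(g)+f\cdot g\ \ \forall g\in\Gamma\Big].
\end{equation}
Ties confine $f$ to countably many hyperplanes, so they have probability zero. The integral in \eqref{palm} increases with $Q$, which is (ii) for $h^\varepsilon$.

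Write $X(g)-X(0)=c(g)\cdot Z(0)+\tilde X(g)$ with $\tilde X$ independent of $Z(0)$. By \eqref{palm}, the law of $Z(h^\varepsilon)$ has a density with respect to that of $Z(0)$, and it is proportional to
\[
\rho(z)=\int_V df\;\PP\big(\tilde X(g)\le Q(g)+f\cdot g-c(g)\cdot z\ \ \forall g\in\Gamma\big).
\]
The constraints are affine in $(\tilde X,f,z)$. So by (G1) the probability is log-concave in $(f,z)$, first for finite subsets of $\Gamma$ and then in the decreasing limit. By (G1) again, $\rho$ is log-concave.

By (G2), $Z(h^\varepsilon)$ therefore has the law of $\Sigma^{1/2}T(\zeta)$, with $\zeta$ standard Gaussian and $T$ a $1$-Lipschitz map. Gaussian concentration gives (i) for $h^\varepsilon$. The Gaussian Poincar\'e inequality shows that $Z(h^\varepsilon)$ has covariance $\le\Sigma$. Under the assumption of (iii), $\rho$ is even. Then $Z(h^\varepsilon)$ is centered, and (G3) applied to the superlevel sets of $\rho$ gives the claim on $K$.

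Finally, $h^\varepsilon\to h_Q$ as $\varepsilon\downarrow0$, by uniqueness. The uniform bound (i) makes the means converge too, and all claims pass to the limit.\qed

\subsection{Comparing two field terms}
Let $(X,Y)$ be a stationary pair with scalar $Y$. The function $t\mapsto\max(X+tY-Q)$ is convex, and the value of $Y$ at the maximizer $h_{Q,t}$ is a subgradient. Hence
\[
\Delta_Q:=\max(X+Y-Q)-\max(X-Q)=\int_0^1dt\,Y(h_{Q,t}).
\]
Each $(X+tY,Y)$ is a stationary pair, so Lemma \ref{L:frame}(i) applies to the integrand. Moreover, with $\sigma^2:=\E Y(0)^2$ and $Q\le Q'$, Jensen's inequality, (ii) and (i) give
\[
\theta\big(\E Y(h_{Q,t})-\E Y(h_{Q',t})\big)\le\ln\frac{\det Q'}{\det Q}+\frac{\theta^2\sigma^2}2\qquad\text{for all }\theta\in\R.
\]
We optimize in $\theta$ and integrate in $t$ to obtain:

\begin{lemma}\label{L:comp}
For $p\ge2$ and $Q\le Q'$,
\[
\|\overline{\Delta_Q}\|_{L^p}\lesssim\sqrt p\,\sigma,\qquad|\E\Delta_Q-\E\Delta_{Q'}|\le\sigma\sqrt{2\ln(\det Q'/\det Q)}.
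\]
\end{lemma}

A first application is continuity in the boundary data. Let $U\subset V_L$ be a subspace, possibly $\{0\}$. Let $y$ range over a $k$-dimensional space of continuous, piecewise linear functions, with no boundary conditions imposed. Put
\begin{equation}\label{G}
G(y):=\max_{g\in U}\big(W(y+g)-D(g)\big),\qquad\osc_r:=\sup_{\|y-y_0\|_\infty\le r}|G(y)-G(y_0)|,
\end{equation}
where $y_0=0$ unless stated otherwise. By shear invariance, $\E G(y)$ does not depend on $y$, and $(W(y+\cdot),\,W(y'+\cdot)-W(y+\cdot))$ is a stationary pair on $U$. Lemma \ref{L:comp} and \eqref{var} give $\|G(y')-G(y)\|_{L^p}\lesssim(p\|y-y'\|_\infty)^{1/2}$. Chaining (G4) now yields:

\begin{corollary}\label{C:osc}
Uniformly in $L$, $U$ and $y_0$, for $p\ge2$ and $\theta,r>0$,
\[
\|\osc_r\|_{L^p}\lesssim_k\sqrt{pr},\qquad\ln\E e^{\theta\osc_r}\lesssim_k\theta\sqrt r+\theta^2r.
\]
\end{corollary}

In Section \ref{S:det} we deduce a bound that also controls the height of the maximizer.

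\begin{lemma}\label{L:height}
The non-negative random variable
\[
\Theta_L:=\sup\Big\{W(a+g)-D(g)+\int g^2\ :\ a\text{ affine},\ \|a\|_\infty\le4,\ g\in V_L\Big\}-A_L
\]
satisfies $\E e^{4\Theta_L}\lesssim1$. In particular $\E\int(h_L^*)^2\lesssim1$.
\end{lemma}

\subsection{Changing the cut-off}\label{SS:cut}
Lemma \ref{L:comp} changes the field, but not the configuration space. To pass from $V_M$ to $V_L$ we first smooth the field in $y$, and then stiffen the modes that are to be removed.

Fix an even smooth probability density $\varphi$ supported in $[-1,1]$. For $\delta>0$ let
\[
W_\delta(h):=\int dt\,\varphi(t)W(h+\delta t).
\]
This field is smooth in $h$, with directional derivatives
\begin{equation}\label{grad}
\partial_eW_\delta(h)=\iint e(x)\frac1\delta\varphi\Big(\frac{y-h(x)}\delta\Big)\xi,\qquad\E(\partial_eW_\delta(h))^2=\frac{\int\varphi^2}{\delta}\int e^2 .
\end{equation}
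By shear invariance, $(W_\delta,W-W_\delta)$ and $(W_\delta,\nabla W_\delta)$ are stationary pairs. The first has $\sigma^2\le\delta$. The second has the symmetry of Lemma \ref{L:frame}(iii), by reflection.

\begin{lemma}\label{L:cut}
If $L$ divides $M$ and $p\ge2$, then $\|\overline{A_M}-\overline{A_L}\|_{L^p}\lesssim\omega(p/L)$.
\end{lemma}

{\sc Proof.} By Lemma \ref{L:comp}, replacing $W$ by $W_\delta$ changes $\overline{A_M}$ and $\overline{A_L}$ by $O(\sqrt{p\delta})$ in $L^p$.

We have the $D$-orthogonal splitting $V_M=V_L\oplus U$, where $U$ consists of the functions that vanish on $L^{-1}\mathbb Z$. Choose a basis $(e_i)$ of $U$ with $\int e_i'e_j'=\delta_{ij}$, and let $Z_i:=\partial_{e_i}W_\delta$. The Dirichlet Laplacian on the $L$ cells has the eigenvalues $(\pi nL)^2$, $n\ge1$, each with multiplicity $L$. By \eqref{grad} and the min-max principle,
\begin{equation}\label{Sigma}
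\|\Sigma\|\lesssim\frac1{\delta L^2},\qquad\tr\Sigma\lesssim\frac1{\delta L}.
\end{equation}

For $h=u+\sum_ic_ie_i$ with $u\in V_L$, and for $k\ge1$, put $Q_k(h):=D(u)+\frac k2|c|^2$. As $k$ runs from $1$ to $\infty$, the convex function $k\mapsto\max_{V_M}(W_\delta-Q_k)$ decreases from $\max_{V_M}(W_\delta-D)$ to $\max_{V_L}(W_\delta-D)$. Its derivative is $-\frac12|c|^2$, evaluated at the maximizer. There the Euler-Lagrange equation reads $kc=Z(h_{Q_k})$. Hence
\[
\max_{V_M}(W_\delta-D)-\max_{V_L}(W_\delta-D)=\int_1^\infty\frac{dk}{2k^2}\,|Z(h_{Q_k})|^2 .
\]
By Lemma \ref{L:frame}(i) for $F=|\cdot|$, Lemma \ref{L:frame}(iii) and \eqref{Sigma},
\[
\big\|\overline{|Z(h_{Q_k})|^2}\big\|_{L^p}\lesssim\sqrt{p\|\Sigma\|\tr\Sigma}+p\|\Sigma\|\lesssim\frac1{\delta L}\Big(\sqrt{\frac pL}+\frac pL\Big).
\]
We integrate in $k$, add $\sqrt{p\delta}$, and choose $\delta=L^{-1}\max\{1,p/L\}^{1/3}$.\qed

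\medskip

We compare two arbitrary integers $L,L'$ through $M=LL'$. This shows that $\overline{A_L}$ is a Cauchy sequence in every $L^p$, and that its limit $\overline{A_\infty}$ satisfies \eqref{random}. Since $A_1=0$, we also recover for all integers $M$
\begin{equation}\label{conc}
\|\overline{A_M}\|_{3/2}\lesssim1.
\end{equation}

\subsection{Additivity of the expectation}\label{SS:mean}
The increment $m(Nl)-m(l)$ is the expected gain from releasing $N-1$ pins. It only involves centered actions, to which Lemma \ref{L:cut} applies. In Section \ref{S:det} we make this precise:

\begin{lemma}\label{L:add}
For every $N\ge1$ there is $j(N)$ with $|m(Nl)-m(l)-j(N)|\lesssim_N\epsilon_l$ for all $l\ge1$.
\end{lemma}

In particular $m(N^k)=kj(N)+O_N(1)$ for $N\ge2$, so that $j(2)=a^*\ln2$. To identify the other values, we pin the configuration to zero at one grid point. By scaling,
\begin{equation}\label{pin}
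(L+L')A_{L+L'}\ge LA'_L+L'A''_{L'},
\end{equation}
where $A'_L$ and $A''_{L'}$ are independent copies of $A_L$ and $A_{L'}$. Thus $Lm(L)$ is non-negative and super-additive, and so $m(L')\ge(1-1/K)m(L)$ whenever $L'\ge KL$.

We apply this to $L=N^k$ and the smallest power $L'$ of $2$ above $KL$, and then with the roles of $N$ and $2$ exchanged. Letting $k\uparrow\infty$ and then $K\uparrow\infty$ gives $j(N)=a^*\ln N$.

Since $\sum_k\epsilon_{2^kL}\lesssim\epsilon_L$, Lemma \ref{L:add} with $N=2$ shows that
\[
b(L):=\lim_{k\uparrow\infty}\big(m(2^kL)-a^*\ln(2^kL)\big)
\]
exists, and that $|m(L)-a^*\ln L-b(L)|\lesssim\epsilon_L$. Lemma \ref{L:add} with $N=L$ and $l=2^k$ shows that $b(L)=b(1)$. This is \eqref{syst} for $A_\infty:=\overline{A_\infty}+b(1)$. Almost sure convergence follows by Borel-Cantelli.

By Markov's inequality with $p=KN$, for each $K\ge2$ there is $C_K$ such that
\begin{equation}\label{couple}
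\PP\big(|A_L-A_N-a^*\ln(L/N)|>C_K\big)\le e^{-KN}\qquad\text{for }1\le N\le L.
\end{equation}

\subsection{Flattening the maximizer: the lower quantiles}
By \eqref{couple}, deviations of probability $e^{-CN}$ are decided by $A_N$ alone. Since $A_N\ge0$, what remains to show is that $A_N$ can be made $O(1)$ at this cost.

\begin{lemma}\label{L:flat}
There is $C_0$ such that $\PP(A_N\le C_0)\ge e^{-C_0N}$ for all $N\ge1$.
\end{lemma}

{\sc Proof.} Let $N\ge2$ and $\delta=1/N$. Let $\hat h$ maximize $W_\delta-D$ on $V_N$, and put
\[
\Delta:=A_N-\max_{V_N}(W_\delta-D),\qquad\Xi:=\sup_h\Big(W(h)-N^2\int h^2\Big).
\]
The supremum runs over all continuous $h$ that are linear on the $N$ cells, with free boundary values. Since $\varphi$ is even, $W_\delta(h)\le\Xi+N^2\int h^2+1$. Therefore
\begin{equation}\label{three}
A_N\le\Xi+\Delta+N^2\int\hat h^2+1 .
\end{equation}
We treat the three random terms in turn.

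By scaling, $N\Xi$ is at most a sum of $N$ independent copies of $\sup_{a\text{ affine}}(W(a)-\int a^2)$. We split this supremum according to $\|a\|_\infty\in[r-1,r)$ and use Corollary \ref{C:osc} with $U=\{0\}$. Its exponential moment is at most $\sum_{r\ge1}e^{Cr-c(r-1)^2}<\infty$. Hence $\E e^{N\Xi}\le e^{CN}$.

For $\Delta$, choose a basis $e_1,\dots,e_{N-1}$ of $V_N$ with $\int e_i'e_j'=\delta_{ij}$ and $\int e_ie_j=\nu_i\delta_{ij}$, where the $\nu_i$ decrease. By the min-max principle, $\nu_i\le(\pi i)^{-2}$. For $Q=D$ and $Q'(h)=D(h)+N^2\int h^2$ we get
\[
\frac{\det Q'}{\det Q}=\prod_{i<N}(1+2N^2\nu_i)\le\prod_{i<N}\frac{2N^2}{i^2}\le e^{CN}.
\]
We apply Lemma \ref{L:comp} to $(W_\delta,W-W_\delta)$. Here $\Delta_Q=\Delta$ and $\Delta_{Q'}\le\Xi-W_\delta(0)$. So $\E\Delta\le C$ and $\|\overline\Delta\|_{L^p}\lesssim\sqrt{p/N}$. Altogether, for each $K\ge2$ there is $C_K$ with
\begin{equation}\label{XiDelta}
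\PP(\Xi+\Delta>C_K)\le e^{-KN}.
\end{equation}

Finally let $Z_i:=\partial_{e_i}W_\delta$. The Euler-Lagrange equation is $\hat h=\sum_iZ_i(\hat h)e_i$. By \eqref{grad}, the $Z_i(0)$ are independent with variances $\sim N\nu_i$. Lemma \ref{L:frame}(iii) gives
\[
\PP\Big(|Z_i(\hat h)|\le\sqrt{N\nu_i}\,(i/N)^2\text{ for all }i\Big)\ge\prod_{i<N}c\,(i/N)^2\ge e^{-C_1N}.
\]
On this event, $N^2\int\hat h^2\le N^3\sum_i\nu_i^2(i/N)^4\le1$. We conclude by \eqref{three} and by \eqref{XiDelta} with $K=C_1+2$.\qed

\medskip

{\sc Proof of \eqref{qm}.} Let $N=\min\{L,\lceil s\rceil\}$. From $A_N\ge0$, and from \eqref{couple} if $N<L$, we get $\PP(A_L<a^*\ln(L/N)-C)\le e^{-s}$.

For the converse let $N=\min\{L,\lfloor s/(C_0+1)\rfloor\}$. If $N\ge1$, then Lemma \ref{L:flat} and \eqref{couple} with $K=C_0+2$ give
\[
\PP\big(A_L\le a^*\ln(L/N)+C\big)\ge e^{-C_0N}-e^{-(C_0+2)N}>e^{-(C_0+1)N}\ge e^{-s}.
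\]
For both choices of $N$ we have $\ln(L/N)=\ln(1+L/s)+O(1)$. If $N=0$, then $s\lesssim1$, and \eqref{conc} and \eqref{syst} suffice.\qed

\medskip

In the limit $L\uparrow\infty$ we obtain
\begin{equation}\label{lowinf}
\PP(A_\infty\le-a^*\ln s+C)\ge e^{-s}\qquad\text{for }s\ge1.
\end{equation}
On the other hand, $\overline{A_L}\ge-a^*\ln L-C$ always holds. Taking for $s$ a large multiple of $L$, we find $\PP(\overline{A_L}-\overline{A_\infty}\ge1)\ge e^{-CL}$. This gives the claim on $p=L$ and completes the proof of Theorem \ref{T:2}.

\subsection{Tilting towards a parabola: the upper quantiles}\label{SS:upper}
Let $L\ge2$ and $\lambda\ge1$. For fixed $h$, \eqref{var} gives $\frac1\lambda\ln\E e^{\lambda(W-D)(h)}=\frac\lambda2\int|h|-D(h)$. This is maximal at $\pm v$, where $v\in V_L$ interpolates $\frac\lambda4x(1-x)$ at the grid points. More precisely, with
\[
\kappa:=\tfrac1{96}(1-L^{-2})
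\]
we have $\int v=4\kappa\lambda$ and $\int v'g'=\frac\lambda2\int g$ for $g\in V_L$. Hence $D(v)=\kappa\lambda^2$ and
\begin{equation}\label{square}
\frac\lambda2\int h-D(h)=\kappa\lambda^2-D(h-v)\qquad\text{for }h\in V_L.
\end{equation}

We coarse-grain at the scale $1/\lambda$. Let $N:=\min\{L,\lceil\lambda\rceil\}$. Choose grid points $0=x_0<\dots<x_N=1$, called nodes, such that the $n$-th block $[x_{n-1},x_n]$ has $L_n\in\{\lfloor L/N\rfloor,\lceil L/N\rceil\}$ cells. Its length $l_n$ lies in $[\frac1{2N},\frac2N]$. Either $\lambda\le N\le2\lambda$, or $N=L<\lambda$ and all $L_n=1$. In both cases, by \eqref{syst},
\begin{equation}\label{blocks}
\sum_nl_nm(L_n)=a^*\ln(1+L/\lambda)+O(1).
\end{equation}
Let $\Pi$ denote linear interpolation at the nodes, a $D$-orthogonal projection. We measure the distance from $h$ to $\pm v$ by the excess
\[
\cE(h):=\frac12\big(D(\Pi h)-D(\Pi|h|)\big)+\frac12D(\Pi|h|-\Pi v)+\frac{N^2}4\int(h-\Pi h)^2,
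\]
whose three terms are non-negative. The following matching bounds are proved in Section \ref{S:det}. The excess in the first one is only needed for Theorem \ref{T:3}.

\begin{lemma}\label{L:up}
$\displaystyle\frac1\lambda\ln\E\exp\Big(\lambda\max_{V_L}(W-D+\cE)\Big)\le\kappa\lambda^2+a^*\ln(1+L/\lambda)+C$.
\end{lemma}

\begin{lemma}\label{L:low}
$\PP\big(A_L\ge3\kappa\lambda^2+a^*\ln(1+L/\lambda)-C\big)\gtrsim\lambda^{-1/2}e^{-2\kappa\lambda^3}$.
\end{lemma}

{\sc Proof of \eqref{qp}.} Define $\lambda\ge3$ by $s=2\kappa\lambda^3$. Then $\lambda\sim s^{1/3}$ and
\[
\kappa\lambda^2+s/\lambda=3\kappa\lambda^2=\big(\tfrac9{128}(1-L^{-2})\big)^{1/3}s^{2/3}.
\]
The upper bound on $q_L^+(s)$ follows from Lemma \ref{L:up} and Markov's inequality. For the lower bound we use Lemma \ref{L:low} with $\lambda-1/\lambda$ in place of $\lambda$. This changes the threshold by $O(1)$, and the probability is $\gtrsim\lambda^{-1/2}e^{c\lambda-s}$. That exceeds $e^{-s}$ for $s\gg1$. For $s\lesssim1$ we again use \eqref{conc} and \eqref{syst}.\qed

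\subsection{Sub- and super-additivity of exponential moments}
We now prove Theorem \ref{T:3}. By Theorem \ref{T:2}, all exponential moments of $A_L-a^*\ln L$ converge to those of $A_\infty$.

\medskip

We start with the lower tail. Apply \eqref{pin} to $L=nT$ and $L'=nT'$, divide by $n$, and let $n\uparrow\infty$. This shows that
\[
\Gamma_-(T):=\ln\E e^{-TA_\infty}-a^*T\ln T
\]
is sub-additive on $\mathbb N$. By \eqref{lowinf}, $\Gamma_-(T)\ge-CT$. So $\Gamma_-(T)/T$ has a finite limit $c_-$. The limit holds along real $T$ too, since $\frac1T\ln\E e^{-TA_\infty}$ is monotone. For $Y_T:=-A_\infty-a^*\ln T$ this means
\[
\frac1T\ln\E e^{\theta TY_T}\to\theta(c_-+a^*\ln\theta)\qquad\text{for all }\theta>0.
\]
The limit has derivative $y:=c_-+a^*$ at $\theta=1$. By Markov's inequality, $Y_T$ therefore tends to $y$ in probability under the measures tilted by $e^{TY_T}$. Consequently, for every $\eta>0$,
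\[
\PP(Y_T\ge y)\le e^{-T(a^*+o(1))},\qquad\PP(Y_T\ge y-\eta)\ge e^{-T(a^*+\eta+o(1))}.
\]
This yields $q_\infty^-(s)=-a^*\ln(s/a^*)-y+o(1)$.

\medskip

For the upper tail the cubic term has to be removed first. We compare
\begin{align*}
\alpha_L(\lambda)&:=\ln\E e^{\lambda A_L}-\kappa\lambda^3,\\
\beta_L(\lambda)&:=\ln\E\exp\Big(\lambda\max_{g\in V_L}\Big(W(g)-D(g)-\frac\lambda2\int|g|\Big)\Big).
\end{align*}
The second quantity describes the fluctuations around the parabola, which feel a V-shaped potential. In Section \ref{S:det} we show:

\begin{lemma}\label{L:V}
We have $\beta_L(\lambda)\le\alpha_L(\lambda)$, and $\alpha_L(\lambda)\le\beta_L(\lambda)+C\sqrt\lambda$ if $L\ge\lambda\gg1$.
\end{lemma}

Let $T,T'\gg1$ be rational, and let $n$ run through the factorials. Pinning at $x=T/(T+T')$ and scaling give
\[
\beta_{n(T+T')}(T+T')\ge\beta_{nT}(T)+\beta_{nT'}(T').
\]
Hence $\Gamma_+(T):=\liminf_n(\beta_{nT}(T)-a^*T\ln n)$ is super-additive. By Lemma \ref{L:V},
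\[
\Gamma_+(T)=\ln\E e^{TA_\infty}-\tfrac1{96}T^3+a^*T\ln T+O(\sqrt T),
\]
and by Lemma \ref{L:up} this is at most $CT$. So $\Gamma_+(T)/T$ has a finite limit $c_+$ along $\frac1k\mathbb N$ for every $k$. These sets all contain $\mathbb N$, so the limit does not depend on $k$. We obtain
\begin{equation}\label{laplace}
\ln\E e^{\lambda A_\infty}=\psi(\lambda)+o(\lambda),\qquad\psi(\lambda):=\tfrac1{96}\lambda^3-a^*\lambda\ln\lambda+c_+\lambda,
\end{equation}
along $\frac1k\mathbb N$. The left-hand side is convex and $|\psi''|\lesssim\lambda$. By Lemma \ref{L:convex}, the error for real $\lambda$ is $o(\lambda)+O(\lambda/k^2)$, so \eqref{laplace} holds along the reals.

It remains to pass from \eqref{laplace} to the quantiles. Tilting is too crude here, because $A_\infty$ does not concentrate to precision $o(1)$ under the tilted measure. At the end of Section \ref{S:det} we use Ehrhard's inequality instead.

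\section{Additional details}\label{S:det}

{\sc Proof of Lemma \ref{L:height}.} For $L=1$ this is Corollary \ref{C:osc}. Otherwise fix an interior grid point $x$. Let $e\in V_L$ be the tent function with $e(x)=1$ that is linear on $[0,x]$ and on $[x,1]$. Then $D(e)\ge2$, and $e$ is $D$-orthogonal to $U:=\{g\in V_L:g(x)=0\}$. With $G$ as in \eqref{G} we have $G(0)\le A_L$, and so
\[
W(a+g)-D(g)+g(x)^2-A_L\le\sup_{\|a\|_\infty\le4,\ t\in\R}\big(G(a+te)-G(0)-t^2\big)=:\Theta_{L,x}.
\]
We split according to $|t|\in[r-1,r)$ and use Corollary \ref{C:osc} with $k=3$:
\[
\E e^{4\Theta_{L,x}}\le\sum_{r\ge1}e^{-4(r-1)^2}\,\E e^{4\osc_{r+4}}\lesssim1.
\]
By convexity, $\int g^2$ is at most the average of $g(x)^2$ over the interior grid points. Hence $\Theta_L$ is at most the average of the $\Theta_{L,x}$, and Jensen's inequality applies. The last claim follows from $\int(h_L^*)^2\le\Theta_L$.\qed

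\medskip

{\sc Proof of Lemma \ref{L:add}.} For $y\in V_N$, let $G_l(y)$ be given by \eqref{G}, where $U$ consists of the functions in $V_{Nl}$ that vanish on $N^{-1}\mathbb Z$. Then $A_{Nl}=\max_y(G_l(y)-D(y))$. By shear and scaling, $\E G_l(y)=m(l)$. Therefore
\begin{equation}\label{incr}
d(l):=m(Nl)-m(l)=\E\max_{y\in V_N}\big(\overline{G_l(y)}-D(y)\big).
\end{equation}
Let $l'$ be a multiple of $l$. In \eqref{incr}, for both $l$ and $l'$, we restrict the maximum to $\|y\|_\infty\le l$. Since $D(y)\ge2\|y\|_\infty^2$, comparison with $y=0$ and Corollary \ref{C:osc} bound the error by
\[
\sum_{r=l,2l,4l,\dots}\E(\osc_{2r}-2r^2)_+\le\sum_{r=l,2l,4l,\dots}\frac{\E\osc_{2r}^2}{2r^2}\lesssim_N\frac1l .
\]
For fixed $y$, the difference $G_{l'}(y)-G_l(y)$ is an average of $N$ copies of $A_{l'}-A_l$. By Lemma \ref{L:cut}, its fluctuation is $\lesssim\omega(p/l)$ in $L^p$.

Cover $\{\|y\|_\infty\le l\}$ by at most $(3l^2)^N$ balls of radius $1/l$, and take $p=2+\ln l$. The $p$-th root of the number of balls is then $\lesssim_N1$. Using Corollary \ref{C:osc} in each ball, we get
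\[
\E\sup_{\|y\|_\infty\le l}\big|\overline{G_{l'}(y)}-\overline{G_l(y)}\big|\lesssim_N\omega(p/l)+\sqrt{p/l}\lesssim\epsilon_l.
\]
Hence $|d(l)-d(l')|\lesssim_N\epsilon_l$. For arbitrary $l,l'$ we pass through $ll'$ and get $|d(l)-d(l')|\lesssim_N\epsilon_l+\epsilon_{l'}$. So $j(N):=\lim_l d(l)$ exists and has the stated property.\qed

\medskip

{\sc Proof of Lemma \ref{L:up}.} Put $\theta_n:=\lambda l_n\ge\frac14$. For $z\in\mathbb Z^{N-1}$ and $z_0=z_N=0$, let $u_z$ be linear on the blocks with $u_z(x_n)=z_n/\lambda$. The bin of $z$ consists of all $u=\Pi u\in V_L$ with $\|u-u_z\|_\infty\le1/\lambda$. Every $h\in V_L$ has the form $u+g$, with $u$ in some bin and $\Pi g=0$. With suprema over such $u$ and $g$, put
\begin{align*}
R_z&:=\sup_{u,g}\Big(W(u+g)-W(u_z)-D(g)+\frac{N^2}4\int g^2\Big),\\
c_z&:=\sup_u\big(\cE(u)-D(u)\big).
\end{align*}
The expectation in the lemma is at most $\sum_ze^{\lambda c_z}\,\E e^{\lambda(W(u_z)+R_z)}$.

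\emph{Step 1: one bin.} Under the measure tilted by $e^{\lambda W(u_z)}$, the field $h\mapsto W(h)-W(u_z)$ keeps its covariance. By \eqref{var} it acquires the mean
\begin{equation}\label{mean}
\frac\lambda2\int\big(|h|-|u_z|-|h-u_z|\big)\le0.
\end{equation}
Together with shear invariance, this gives
\[
\E e^{\lambda(W(u_z)+R_z)}\le\exp\Big(\frac{\lambda^2}2\int|u_z|\Big)\,\E e^{\lambda R_0}.
\]
We bound $\lambda R_0$ by a sum of $N$ independent terms, by taking the supremum in each block separately.

If $\lambda\le N$, then $\theta_n\le2$. Since $N^2/4\le l_n^{-2}$ and $1/\theta_n\le4$, scaling shows that the $n$-th term is at most a copy of $\theta_n(A_{L_n}+\Theta_{L_n})$. To this we apply Cauchy-Schwarz, \eqref{conc} and Lemma \ref{L:height}. If $N=L<\lambda$, the $n$-th term is at most a copy of $\theta_n\sup\{W(a):a\text{ affine},\ \|a\|_\infty\le1/\theta_n\}$, and we apply Corollary \ref{C:osc}.

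In both cases the exponential moment of the $n$-th term is at most $\exp(\theta_n(m(L_n)+C))$. By \eqref{blocks},
\[
\frac1\lambda\ln\E e^{\lambda R_0}\le a^*\ln(1+L/\lambda)+C.
\]

\emph{Step 2: the sum over bins.} For $u$ in the bin of $z$ we have $\int|u_z|\le\int\Pi|u|+1/\lambda$. We use \eqref{square} for $h=\Pi|u|$, and $D(\Pi|u|-v)\ge D(\Pi|u|-\Pi v)$. This gives $\frac\lambda2\int\Pi|u|-D(u)\le\kappa\lambda^2-2\cE(u)$, and thus
\[
\frac\lambda2\int|u_z|+c_z\le\kappa\lambda^2+\frac12-\inf_u\cE(u).
\]
With $w_n:=\lambda(v(x_n)-v(x_{n-1}))$, the second term of the excess yields
\[
\lambda\inf_u\cE(u)\ge\sum_{n=1}^{N-1}\frac1{4\theta_n}\Big(\big||z_n|-|z_{n-1}|-w_n\big|-2\Big)_+^2 .
\]
We sum $\exp(-\lambda\inf_u\cE(u))$ over $z_{N-1},\dots,z_1$, in this order. The sum over $z_n$ contributes a factor at most $C(1+\sqrt{\theta_n})\le e^{C\theta_n}$. The total is at most $e^{C\lambda}$, which proves the lemma.\qed

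\medskip

{\sc Proof of Lemma \ref{L:low}.} Let $\chi$ be the indicator function of $\{0<y<v(x)\}$. The average $\tau:=W(v)/\int v$ of the noise on this set is Gaussian with variance $1/(4\kappa\lambda)$. Hence
\begin{equation}\label{tau}
\PP(\lambda-1/\lambda\le\tau\le\lambda)\gtrsim\lambda^{-1/2}e^{-2\kappa\lambda^3}.
\end{equation}
Let $\tau'$ be a copy of $\tau$ independent of $\xi$. Then $\xi':=\xi+(\tau'-\tau)\chi$ is a white noise, and $(\xi',\tau')$ is independent of $\tau$. Let $W'$ be the field term of $\xi'$.

Let $R$ be the maximum of $W'(v+g)-W'(v)-D(g)$ over $g\in V_L$ with $\Pi g=0$, and let $g$ be the maximizer. By shear and scaling, this problem splits into rescaled copies of the problems $A_{L_n}$. By \eqref{blocks} and \eqref{conc}, $R-a^*\ln(1+L/\lambda)$ is bounded in $L^2$. Moreover $\E\int|g|\lesssim1/\lambda$: this follows from Lemma \ref{L:height} if $\lambda\le N$, and otherwise $g=0$. Hence the event
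\[
R\ge a^*\ln(1+L/\lambda)-C,\qquad\int|g|\le C/\lambda,\qquad|\tau'|\le C
\]
has probability at least $\frac12$, and it is independent of $\tau$. Finally,
\[
A_L\ge(W-D)(v+g)\ge4\kappa\lambda\tau-\kappa\lambda^2+R-\Big(|\tau-\tau'|+\frac\lambda2\Big)\int|g|.
\]
On the intersection with the event in \eqref{tau}, this is at least $3\kappa\lambda^2+a^*\ln(1+L/\lambda)-C$.\qed

\medskip

{\sc Proof of Lemma \ref{L:V}.} For $h=v+g$ we have
\[
(W-D)(h)=W(v)-\kappa\lambda^2+\big(W(v+g)-W(v)\big)-D(g)-\frac\lambda2\int g.
\]
We tilt by $e^{\lambda W(v)}$, which has expectation $e^{2\kappa\lambda^3}$. As in \eqref{mean}, the bracket acquires the mean $\frac\lambda2\int(g-|g|)+\lambda\int h_-$, where $h_-:=\max\{-h,0\}$. By shear invariance we obtain the identity
\begin{equation}\label{ident}
\E\exp\Big(\lambda\max_{h\in V_L}\Big((W-D)(h)-\lambda\int h_-\Big)\Big)=e^{\kappa\lambda^3+\beta_L(\lambda)}.
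\end{equation}
In particular $\beta_L\le\alpha_L$.

Now let $L\ge\lambda\gg1$, so that $N\sim\lambda$, and write $h=h_L^*$. Lemmas \ref{L:up} and \ref{L:low} give $\E e^{\lambda(A_L+\cE(h))}\le e^{C\lambda}\E e^{\lambda A_L}$. Hence, for a larger $C$, the event $\{\cE(h)\le C\}$ carries at least half of $\E e^{\lambda A_L}$. We show that on this event $h$ almost has a sign.

Let $r(x):=\min\{x,1-x\}$. The second term of the excess gives $\big|\Pi|h|-\Pi v\big|\lesssim\sqrt r$. At the interior nodes $v\ge\lambda r/8$ and $r\ge1/(4\lambda)$, so that $|h|\ge\lambda r/16\ge1/64$ there. A change of sign between adjacent nodes would contribute $\gtrsim\lambda$ to the first term of the excess. Thus $\Pi h=\pm\Pi|h|$, and $\Pi|h|\gtrsim\lambda r$ on $[0,1]$.

By the third term, $g:=h-\Pi h$ satisfies $\int g^2\lesssim\lambda^{-2}$. If the sign is $+$, then
\[
\int h_-\le\int_{r\le1/\lambda}|g|+\int_{r>1/\lambda}\frac{g^2}{\Pi h}\lesssim\lambda^{-3/2}.
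\]
By reflection, both signs carry the same weight. So the event $\{\int h_-\le C\lambda^{-3/2}\}$ carries at least a quarter of $\E e^{\lambda A_L}$. By \eqref{ident}, $\alpha_L(\lambda)\le\beta_L(\lambda)+C\sqrt\lambda+\ln4$.\qed

\medskip

{\sc Proof of the expansion of $q_\infty^+$ from \eqref{laplace}.} By (G5), $A_\infty$ has the law of $q(\zeta)$, with $\zeta$ standard normal and $q$ convex and non-decreasing. For $z>0$ define $\mu=\mu(z)$ and $\phi$ by
\[
\frac{z^2}2=\frac{\mu^3}{48},\qquad\phi(z):=\frac{\mu^2}{32}-a^*\ln\mu+c_+ .
\]
A direct computation shows
\begin{equation}\label{legendre}
\lambda\phi(z)-\frac{z^2}2=\psi(\lambda)-\frac{(\mu-\lambda)^2(2\mu+\lambda)}{96}+a^*\lambda\ln\frac\lambda\mu .
\end{equation}
We claim that $q(z)=\phi(z)+o(1)$ as $z\uparrow\infty$.

We have $e^{\mu q(z)}\PP(\zeta>z)\le\E e^{\mu A_\infty}$ and $\ln\PP(\zeta>z)=-z^2/2+O(\ln z)$. By \eqref{laplace} and \eqref{legendre} with $\lambda=\mu$, this gives $q(z)\le\phi(z)+o(1)$.

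For the converse fix $\eta\in(0,1)$, let $\lambda$ be large, and put $J:=\{z>0:|\mu(z)-\lambda|\le\eta\}$. By the upper bound on $q$ and \eqref{legendre}, the complement of $J$ contributes at most $\exp(\psi(\lambda)-c\eta^2\lambda)$ to $\int dz\,e^{\lambda q(z)-z^2/2}$. For $z\le1$ we just use that $q$ is bounded above there. In view of \eqref{laplace}, and since $J$ has length $\lesssim\sqrt\lambda$, there is $z\in J$ with
\[
\lambda q(z)-z^2/2\ge\psi(\lambda)-o(\lambda).
\]
By \eqref{legendre}, $q(z)\ge\phi(z)-o(1)$ at this point.

Letting $\lambda$ run through $3\eta\mathbb N$, we get a sequence of points, with gaps $\sim\eta\sqrt\mu$, along which $q-\phi\to0$. Since $|\phi''|\lesssim1/\mu$, Lemma \ref{L:convex} gives $\limsup_{z\uparrow\infty}|q-\phi|\lesssim\eta^2$. This proves the claim.

Finally, $q_\infty^+(s)=q(z)$ where $\PP(\zeta>z)=e^{-s}$. Then $\mu^3=48s+O(\ln s)$, and
\[
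q_\infty^+(s)=(\tfrac9{128})^{1/3}s^{2/3}-\tfrac{a^*}3\ln(48s)+c_++o(1).
\]
The tail formulas in Theorem \ref{T:3} follow by inverting the two expansions.\qed

\appendix

\section{Auxiliary lemmas}

We use the following classical results.
\begin{itemize}
\item[(G1)] (Pr\'ekopa \cite{P}.) If $F$ is log-concave on $\R^d\times\R^r$, then $z\mapsto\int df\,F(f,z)$ is log-concave.
\item[(G2)] (Caffarelli \cite{C}.) A probability measure with a log-concave density with respect to the standard Gaussian measure on $\R^r$ is the image of the latter under a $1$-Lipschitz map.
\item[(G3)] (Royen \cite{R}.) A centered Gaussian measure $\gamma$ on $\R^r$ satisfies $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for all symmetric convex sets $K,K'$.
\item[(G4)] (Dudley's bound, see \cite[Chapter 2]{T}.) Let $G$ be a continuous random field on a $k$-dimensional normed space with $\|G(y)-G(y')\|_{L^p}\lesssim(p\|y-y'\|)^{1/2}$ for all $p\ge2$. Then its oscillation on a ball of radius $r$ has $L^p$ norm $\lesssim_k\sqrt{pr}$.
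\item[(G5)] (Ehrhard \cite{E}.) Let $\Phi$ be the distribution function of a standard normal variable $\zeta$. If $A$ is the almost surely finite supremum of a separable Gaussian process, not necessarily centered, then $t\mapsto\Phi^{-1}(\PP(A\le t))$ is concave. Equivalently, $A$ has the law of $q(\zeta)$ with $q$ convex and non-decreasing. This property is preserved under convergence in law.
\end{itemize}

\begin{lemma}\label{L:convex}
Let $x_0<x_1<x_2$ with $x_1-x_0\sim x_2-x_1$. Let $f$ be convex and $\phi\in C^2$, with $|f-\phi|\le\eta$ at these three points. Then on $[x_0,x_2]$
\[
|f-\phi|\lesssim\eta+(x_2-x_0)^2\sup_{[x_0,x_2]}|\phi''|.
\]
\end{lemma}

{\sc Proof.} Subtract the tangent of $\phi$ at $x_1$ from both functions. Then the right-hand side bounds $|\phi|$ everywhere and $|f|$ at the three points. On each of the two subintervals, $f$ lies below its chord and above the continuation of the other chord.\qed

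\end{document}
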